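\documentclass[10pt,reqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\uL}{\underline{L}}
\newcommand{\trchi}{\mathrm{tr}\chi}
\newcommand{\trchib}{\mathrm{tr}\underline{\chi}}
\newcommand{\step}[1]{\vspace{5pt}\noindent\underline{\textsc{#1}}\ }

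\title{\Large\textsc{Null slicing and isoperimetric inequality for causally convex sets in Minkowski spacetime}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp isoperimetric inequality for every bounded open causally convex set in the Minkowski spacetime of dimension at least 3. It bounds the volume of the set by the supremum of the areas of its achronal hypersurfaces, and equality holds only for causal diamonds. Nothing is assumed about the boundary. For the domain of dependence of a finite lightcone, the result strengthens the isoperimetric inequality of Le.

The proof constructs an achronal hypersurface by interpolating between the past and the future boundary along a fixed null direction. On each null hyperplane, the area of this hypersurface is estimated by the Euclidean isoperimetric inequality for a body of revolution.

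We also bound the volume in terms of the codimension 2 edge when the edge does not lie in a lightcone. a) For an arbitrary edge, Le's inequality holds with the same constant if the area is given an explicit weight, and this weight is optimal. b) For an untrapped edge, it holds with the unweighted area and an explicit larger constant. In every dimension, Le's constant is false for this class.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec 1}

In the Euclidean space the perimeter of a set controls its volume, and the extremal sets are the balls (see \cite{BZ88} \cite{M12}). In the Minkowski spacetime $(\MM^{n,1},\eta)$, $n\geq2$, a region may be enclosed by null hypersurfaces, which carry no area. One therefore has to decide which quantity should replace the perimeter.

Most known results bound the area of a spacelike hypersurface from above. The bound is given by a spacetime volume in \cite{BE99} \cite{LS21} \cite{CM24}, with stability estimates in \cite{LP25}. For maximal submanifolds it is given in \cite{TW22} by the area of the boundary, with a constant depending on the slope.

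An upper bound for a spacetime volume was found by Le \cite{Le23}. Let $C_0$ be the future lightcone of the origin $o$, and let $C_f=\{r<f(\vartheta)\}\subset C_0$ be an open finite lightcone, where $f$ is positive, bounded and lower semicontinuous on $\Sph^{n-1}$. Its boundary $S$ has the area $|S|=\int_{\Sph^{n-1}}f^{n-1}$, which is taken as a definition for rough $f$. Le proved that the domain of dependence $D=\calD(C_f)$ satisfies
\begin{align}
\frac{|D|}{2\omega_n/(n+1)}\leq\Big(\frac{|S|}{n\omega_n}\Big)^{\frac{n+1}{n-1}},
\label{eqn 1.1}
\end{align}
where $\omega_n$ is the volume of the unit ball of $\R^n$. He obtained the same inequality for $S$ in a hyperboloid, and in both cases a separate sharp bound for the area of achronal hypersurfaces in $D$. His method is polarisation, which uses the invariance of the lightcone and of the hyperboloid under Lorentz reflections. This leads to the following question.

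\begin{problem}\label{prob 1.1}
Find a sharp upper bound for the volume of a domain of dependence whose boundary is not tied to a lightcone or a hyperboloid. Decide to what extent \eqref{eqn 1.1} survives.
\end{problem}

\subsection{Isoperimetric inequality for causally convex set}

A set $D$ is causally convex if $J^+(p)\cap J^-(q)\subset D$ for all $p,q\in D$. Domains of dependence have this property. We put
\begin{align*}
\calA(D)=\sup\{|\Sigma|:\Sigma\subset D\text{ is an achronal hypersurface}\}.
\end{align*}
The model is the causal diamond $I^+(p)\cap I^-(q)$ of two points at timelike distance $2R$. It has the volume $2\omega_nR^{n+1}/(n+1)$, its equatorial disk has the area $\omega_nR^n$, and the boundary of this disk has the area $n\omega_nR^{n-1}$. For small diamonds in curved spacetimes, these three quantities were expanded in \cite{GS07} \cite{W19}. Our main result compares the first two globally.

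\begin{theorem}\label{thm 1.2}
Let $D\subset\MM^{n,1}$ be a nonempty bounded open causally convex set. Then
\begin{align}
\frac{|D|}{2\omega_n/(n+1)}\leq\Big(\frac{\calA(D)}{\omega_n}\Big)^{\frac{n+1}{n}}.
\label{eqn 1.2}
\end{align}
Equality holds if and only if $D$ is a causal diamond.
\end{theorem}

The inequality extends to unbounded $D$ by intersecting with large diamonds. For a finite lightcone, it places a new term between the two sides of \eqref{eqn 1.1}.

\begin{corollary}\label{coro 1.3}
Let $C_f$ be an open finite lightcone and $D=\calD(C_f)\cap I^+(o)$. Then
\begin{align*}
\frac{|\calD(C_f)|}{2\omega_n/(n+1)}\leq\Big(\frac{\calA(D)}{\omega_n}\Big)^{\frac{n+1}{n}}\leq\Big(\frac{\int_{\Sph^{n-1}}f^{n-1}}{n\omega_n}\Big)^{\frac{n+1}{n-1}}.
\end{align*}
\end{corollary}

The second inequality is Le's area bound (\cite{Le23} theorem 8.1). We give another proof of it, so that no result of \cite{Le23} is used below.

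\subsection{Null slicing and interpolation}

In null coordinates with $\eta=-2\,\ed u\,\ed v+|\ed y|^2$, the set $D$ lies between two graphs $v=\phi_\pm(u,y)$. A graph $v=\phi$ is achronal when $\phi$ is a subsolution of a convex Hamilton--Jacobi equation, and its area density is the square root of the defect in this equation. It follows that $(1-\theta(u))\phi_++\theta(u)\phi_-$ is achronal for every increasing $\theta$ with values in $(0,1)$, and that its area density has a lower bound involving only $\theta$ and $h=\phi_+-\phi_-$.

The key observation is that, on each hyperplane $\{u=\mathrm{const}\}$, this lower bound integrates to a multiple of the perimeter of a body of revolution in $\R^{n+1}$. The volume of the same body is a multiple of $\int h\,\ed y$. We choose $\theta$ by matching the volume of $D$ with that of a diamond along the $u$ coordinate, an idea taken from Knothe's proof of the Brunn--Minkowski inequality \cite{K57}.

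\subsection{Isoperimetric inequalities in terms of the edge}

The edge of $D$ is $S=\overline{D}\cap\partial I^+(D)\cap\partial I^-(D)$. For the domain of dependence of a compact acausal hypersurface, it is the boundary of that hypersurface.

\subsubsection{Arbitrary edge}

Choose the origin so that $\overline{D}\subset I^+(o)$, and let $\tau$ be the Lorentzian distance from $o$. For a smooth spacelike edge, put
\begin{align}
P_o(S)=\int_S\sqrt{1+|\nabla^S\tau|^2}.
\label{eqn 1.3}
\end{align}
Definition \ref{def 5.1} extends this quantity to all edges.

\begin{theorem}\label{thm 1.4}
Let $D$ be a nonempty bounded open causally convex set with $\overline{D}\subset I^+(o)$, and let $S$ be its edge. Then
\begin{align}
\frac{|D|}{2\omega_n/(n+1)}\leq\Big(\frac{\calA(D)}{\omega_n}\Big)^{\frac{n+1}{n}}\leq\Big(\frac{P_o(S)}{n\omega_n}\Big)^{\frac{n+1}{n-1}}.
\label{eqn 1.4}
\end{align}
The outer terms are equal if and only if $D$ is a causal diamond and $\tau$ is constant on $S$.
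\end{theorem}

If $\tau$ is constant on $S$, then $P_o(S)=|S|$, and we recover Le's inequalities for bounded domains in a hyperboloid. The weight in \eqref{eqn 1.3} cannot be lowered at any value of $|\nabla^S\tau|$, see proposition \ref{prop 5.3}. In particular, $|S|$ alone does not control $|D|$.

\subsubsection{Untrapped edge}

The unweighted area does control the volume under a sign condition on the null expansions. Let $\Sigma$ be a smooth compact acausal spacelike hypersurface with boundary $S$, future unit normal $N$ and outward unit conormal $\nu$. Put $L=N+\nu$ and $\uL=N-\nu$. We call $S$ untrapped if
\begin{align*}
\trchi=\mathrm{div}_SL\geq0,\qquad\trchib=\mathrm{div}_S\uL\leq0.
\end{align*}
For $\Sigma$ in a spacelike hyperplane, this means that $S$ is mean convex.

\begin{theorem}\label{thm 1.5}
If $S=\partial\Sigma$ is untrapped, then
\begin{align}
\frac{|\calD(\Sigma)|}{2\omega_{n-1}/(n+1)}\leq\Big(\frac{|S|}{2\omega_{n-1}}\Big)^{\frac{n+1}{n-1}}.
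\label{eqn 1.5}
\end{align}
On the other hand, for every $n\geq2$ there is an untrapped $S=\partial\Sigma$ for which \eqref{eqn 1.1} fails with $D=\calD(\Sigma)$.
\end{theorem}

We do not determine the best constant $K_n$ in $|\calD(\Sigma)|\leq K_n|S|^{(n+1)/(n-1)}$ for untrapped $S$. The proof gives $\frac1{96}\leq K_2\leq\frac1{48}$ and $\frac1{24\pi}<K_3\leq\frac1{8\pi}$.

\section{Notions in isoperimetric inequality for causally convex set}\label{sec 2}

We refer to \cite{P72} for causality theory and to \cite{AFP00} for functions of bounded variation. Throughout, $D$ is a nonempty bounded open causally convex set.

\subsection{Achronal set and its area}

In rectangular coordinates $(t,x)$, an achronal Borel set $\Sigma$ is the graph over a set $B\subset\R^n$ of a $1$-Lipschitz function $g$, which extends to $\R^n$. Its area
\begin{align*}
|\Sigma|=\int_B\sqrt{1-|\nabla g|^2}\,\ed x
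\end{align*}
is the integral of the induced volume element, so it is independent of the coordinates. If $\Sigma\subset D$, then the intersection of the entire graph with $D$ is an achronal hypersurface containing $\Sigma$. Hence $|\Sigma|\leq\calA(D)$.

We have $D=I^+(D)\cap I^-(D)$, with $I^+(D)=\{t>g_-\}$ and $I^-(D)=\{t<g_+\}$ for $1$-Lipschitz functions $g_\pm$. The set $E=\{g_-<g_+\}\subset\R^n$ is bounded and open, and the edge is the graph of $g_-=g_+$ over $\partial E$. Let $\calG$ be the convex set of $1$-Lipschitz functions $g$ on $\R^n$ with $g_-\leq g\leq g_+$ on $E$, and put
\begin{align*}
A(g)=\int_E\sqrt{1-|\nabla g|^2}\,\ed x,\qquad g^\delta=(1-\delta)g+\delta\,\frac{g_-+g_+}{2},\quad0<\delta<1.
\end{align*}

\begin{lemma}\label{lem 2.1}
We have $\calA(D)=\sup_{\calG}A$. Any two maximisers of $A$ in $\calG$ have the same gradient almost everywhere in $E$.
\end{lemma}
\begin{proof}
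An achronal subset of $D$ lies in the graph of some $g\in\calG$: extend its graph function and truncate by $g_\pm$. Conversely, for $g\in\calG$ the graph of $g^\delta$ over $E$ lies in $D$, and $A(g^\delta)\geq(1-\delta)A(g)$ by concavity. The last assertion holds because $\sqrt{1-|p|^2}$ is strictly concave on the closed unit ball.
\end{proof}

\subsection{Achronal graph in null coordinates}

Given $\xi\in\Sph^{n-1}$, let $y\in\R^{n-1}$ be the component of $x$ orthogonal to $\xi$, and put
\begin{align*}
u=\frac{t-\xi\cdot x}{\sqrt2},\qquad v=\frac{t+\xi\cdot x}{\sqrt2},\qquad\Pi(u,v,y)=(u,y).
\end{align*}
Then $\eta=-2\,\ed u\,\ed v+|\ed y|^2$, the volume element is $\ed u\,\ed v\,\ed y$, and $\partial_v=(1,\xi)/\sqrt2$. For functions of $(u,y)$, the symbols $\nabla$ and $\Delta$ refer to $y$ only. The graph $v=\phi(u,y)$ is achronal exactly when
\begin{align}
\phi(u',y')\leq\phi(u,y)+\frac{|y'-y|^2}{2(u'-u)}\qquad\text{whenever }u'>u.
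\label{eqn 2.1}
\end{align}
In this case we call $\phi$ achronal. We write
\begin{align*}
Q[\phi]=-2\partial_u\phi-|\nabla\phi|^2.
\end{align*}

\begin{lemma}\label{lem 2.2}
Let $\phi$ be a locally bounded achronal Borel function on an open set $O\subset\R\times\R^{n-1}$.
\begin{enumerate}[label=\alph*.]
\item $\phi$ is approximately differentiable almost everywhere, and $Q[\phi]\geq0$. For almost every $u$, the function $\phi(u,\cdot)$ is in $W^{1,1}_{\mathrm{loc}}$.
\item Write the graph $\Sigma$ of $\phi$ as $\{t=g(x),x\in B\}$, with $g$ $1$-Lipschitz on $\R^n$. Then
\begin{align}
\sqrt{1-|\nabla g|^2}=\sqrt{Q[\phi]}\;\frac{1-\xi\cdot\nabla g}{\sqrt2}\quad\text{a.e.\ in }B,\qquad|\Sigma|=\int_O\sqrt{Q[\phi]}\,\ed u\,\ed y.
\label{eqn 2.2}
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{a.} Take $(u',y')=(u+s,y+sp)$ in \eqref{eqn 2.1} and let $s\to0^+$. For every $p\in\R^{n-1}$ we obtain, in the sense of distributions,
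\begin{align*}
\partial_u\phi+p\cdot\nabla\phi\leq\tfrac12|p|^2.
\end{align*}
Thus all first derivatives are Radon measures. Their singular parts satisfy $\partial_u^{\mathrm{s}}\phi+p\cdot\nabla^{\mathrm{s}}\phi\leq0$ for every $p$, which forces $\nabla^{\mathrm{s}}\phi=0$. So $\nabla\phi\in L^1_{\mathrm{loc}}$, and the assertion on the slices follows. A $BV$ function is approximately differentiable almost everywhere, and its approximate differential is the density of its derivative (\cite{AFP00} theorem 3.83). At almost every point these densities satisfy the displayed inequality for all $p$. The choice $p=\nabla\phi$ gives $Q[\phi]\geq0$.

\textit{b.} The Lipschitz map $x\mapsto\Pi(g(x),x)$ is a bijection from $B$ to $O$, with the Jacobian $J=(1-\xi\cdot\nabla g)/\sqrt2$. Where $J=0$ we have $|\nabla g|=1$, and both sides of the first identity are zero. By the area formula, null sets of $O$ have null preimages in $B\cap\{J>0\}$. At almost every point of this set we may therefore differentiate the relation
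\begin{align*}
\frac{\phi+u}{\sqrt2}=g\Big(y+\frac{\phi-u}{\sqrt2}\,\xi\Big).
\end{align*}
This gives $J=\sqrt2/(1-\partial_u\phi)$ and $\nabla_yg=J\nabla\phi$, hence $1-|\nabla g|^2=J^2Q[\phi]$. The second identity follows from the area formula.
\end{proof}

\subsection{Null chord function}\label{sec 2.3}

Let $a=\inf_Du$ and $b=\sup_Du$. On the strip $\{a<u<b\}$ define
\begin{align*}
\phi_-(u,y)=\inf_{u'<u}\Big(v'+\frac{|y-y'|^2}{2(u-u')}\Big),\qquad\phi_+(u,y)=\sup_{u'>u}\Big(v'-\frac{|y-y'|^2}{2(u'-u)}\Big),
\end{align*}
where $(u',v',y')$ ranges over $D$. These functions are locally bounded, $\phi_-$ is upper semicontinuous, and $\phi_+$ is lower semicontinuous. Over the strip we have $I^+(D)=\{v>\phi_-\}$ and $I^-(D)=\{v<\phi_+\}$. So $\phi_\pm$ are achronal and $D=\{\phi_-<v<\phi_+\}$. Put
\begin{align*}
h=\max\{\phi_+-\phi_-,0\},\qquad U=\{h>0\}=\Pi(D),\qquad M(u)=\int_{\R^{n-1}}h(u,y)\,\ed y.
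\end{align*}
The function $h$ is bounded, the set $U$ is bounded and open, and $|D|=\int_a^bM\,\ed u$. By lemma \ref{lem 2.2}, $h(u,\cdot)\in W^{1,1}(\R^{n-1})$ for almost every $u$.

\section{Interpolation between past and future boundaries}\label{sec 3}

This section proves inequality \eqref{eqn 1.2}.

\subsection{Achronality of interpolation}

The inequality needs only the case $G(s,h)=sh$ of the next lemma. The general case will be used for the case of equality.

\begin{lemma}\label{lem 3.1}
Let $\theta:(a,b)\to(0,1)$ be nondecreasing and locally absolutely continuous. Let $G(s,h)$ be smooth on $[0,1]\times[0,\sup h]$, and assume that
\begin{align*}
G(s,0)=0,\qquad G_s\geq0,\qquad0<G_h<1\quad\text{for }0<s<1.
\end{align*}
Then $\phi=\phi_+-G(\theta(u),h)$ is achronal on $U$, its graph lies in $D$, and
\begin{align}
Q[\phi]\geq G_h(1-G_h)|\nabla h|^2+2\theta'G_s\quad\text{a.e.\ in }U.
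\label{eqn 3.1}
\end{align}
\end{lemma}
\begin{proof}
The graph lies in $D$ because $0<G<h$ on $U$. Put $\Psi(s,z_-,z_+)=z_+-G(s,z_+-z_-)$ on the convex set $0\leq z_+-z_-\leq\sup h$. It is nonincreasing in $s$ and nondecreasing in $z_\pm$. Take two points of $U$ with $u'>u$, and let $k=|y'-y|^2/(2(u'-u))$. By \eqref{eqn 2.1} for $\phi_\pm$,
\begin{align*}
\phi(u',y')\leq\Psi\big(\theta(u),\phi_-(u,y)+k,\phi_+(u,y)+k\big)=\phi(u,y)+k.
\end{align*}
So $\phi$ is achronal. The chain rule gives
\begin{align*}
\nabla\phi=G_h\nabla\phi_-+(1-G_h)\nabla\phi_+,\qquad\partial_u\phi=G_h\partial_u\phi_-+(1-G_h)\partial_u\phi_+-\theta'G_s.
\end{align*}
Therefore
\begin{align*}
Q[\phi]=G_hQ[\phi_-]+(1-G_h)Q[\phi_+]+G_h(1-G_h)|\nabla h|^2+2\theta'G_s,
\end{align*}
and the first two terms are nonnegative.
\end{proof}

\subsection{Isoperimetric inequality on a null slice}

\begin{lemma}\label{lem 3.2}
Let $h\in W^{1,1}(\R^{n-1})$ be nonnegative, nonzero and of bounded support. Let $\lambda>0$, and define $\rho$ by $\lambda\int h=\frac{2\omega_{n-1}}{n+1}\rho^{n+1}$. Then
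\begin{align*}
\int_{\R^{n-1}}\sqrt{4\lambda h+\lambda^2|\nabla h|^2}\,\ed y\geq2\omega_{n-1}\rho^n.
\end{align*}
If equality holds, then $\lambda h=(\rho^2-|y-y_0|^2)_+$ almost everywhere, for some $y_0$.
\end{lemma}
\begin{proof}
Consider the body of revolution
\begin{align*}
K=\{(y,z)\in\R^{n-1}\times\R^2:|z|^2<\lambda h(y)\}\subset\R^{n+1}.
\end{align*}
Since $\omega_{n+1}=2\pi\omega_{n-1}/(n+1)$, its volume is $\pi\lambda\int h=\omega_{n+1}\rho^{n+1}$. We claim that its perimeter satisfies
\begin{align*}
\mathrm{Per}(K)\leq\pi\int\sqrt{4\lambda h+\lambda^2|\nabla h|^2}\,\ed y.
\end{align*}
For smooth $h$ this is the area formula $2\pi\int r\sqrt{1+|\nabla r|^2}$ with $r=\sqrt{\lambda h}$, since the axis $\{z=0\}$ has zero $n$-dimensional measure. For general $h$ we mollify. The bodies converge in $L^1$, the right side converges, and the perimeter is lower semicontinuous. This proves the claim.

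The Euclidean isoperimetric inequality (\cite{M12} theorem 14.1) gives $\mathrm{Per}(K)\geq(n+1)\omega_{n+1}\rho^n=2\pi\omega_{n-1}\rho^n$, with equality only if $K$ is a ball up to a null set. By the symmetry of $K$, the centre of this ball lies on $\{z=0\}$.
\end{proof}

\subsection{Proof of the isoperimetric inequality}\label{sec 3.3}

\begin{proof}[{\bf Proof of inequality \eqref{eqn 1.2}}]
Define $R$ by $|D|=2\omega_nR^{n+1}/(n+1)$. Define $\theta(u)$ by
\begin{align*}
\frac{\omega_{n-1}(2R)^{n+1}}{n+1}\int_0^{\theta(u)}\big(s(1-s)\big)^{\frac{n-1}2}\,\ed s=\int_a^uM(u')\,\ed u'.
\end{align*}
Since $2^n\omega_{n-1}\int_0^1(s(1-s))^{(n-1)/2}\,\ed s=\omega_n$ and $D$ is open, $\theta$ maps $(a,b)$ onto $(0,1)$. It is nondecreasing and locally Lipschitz. With $\alpha=\theta(1-\theta)$ we have
\begin{align}
M=\frac{\omega_{n-1}(2R)^{n+1}}{n+1}\,\alpha^{\frac{n-1}2}\,\theta'\quad\text{a.e.}
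\label{eqn 3.2}
\end{align}
Let $\Sigma$ be the graph of $\phi=\phi_+-\theta h$ over $U$. By lemmas \ref{lem 2.2} and \ref{lem 3.1},
\begin{align}
\calA(D)\geq|\Sigma|=\int_U\sqrt{Q[\phi]}\geq\int_a^b\int_{\R^{n-1}}\sqrt{\alpha|\nabla h|^2+2\theta'h}\,\ed y\,\ed u.
\label{eqn 3.3}
\end{align}
For almost every $u$ with $M(u)>0$, apply lemma \ref{lem 3.2} with $\lambda=2\alpha/\theta'$. By \eqref{eqn 3.2}, the radius is $\rho=2R\sqrt\alpha$. Hence
\begin{align}
\int\sqrt{\alpha|\nabla h|^2+2\theta'h}\,\ed y
=\frac{\sqrt\alpha}{\lambda}\int\sqrt{4\lambda h+\lambda^2|\nabla h|^2}\,\ed y
\geq\omega_{n-1}(2R)^n\alpha^{\frac{n-1}2}\theta'
=\frac{n+1}{2R}M(u).
\label{eqn 3.4}
\end{align}
Integration in $u$ gives $\calA(D)\geq\frac{n+1}{2R}|D|=\omega_nR^n$, which is \eqref{eqn 1.2}.
\end{proof}

\section{Case of equality}\label{sec 4}

A causal diamond gives equality. Indeed, in its rest frame $E$ is a ball of radius $R$, and $A(g)\leq|E|$ for every $g\in\calG$. For the converse, assume in this section that $\calA(D)=\omega_nR^n$, with $R$ as in section \ref{sec 3.3}. Then \eqref{eqn 3.3} and \eqref{eqn 3.4} are equalities for every choice of the rectangular coordinates and of $\xi$.

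\subsection{Constancy of area density}

\begin{lemma}\label{lem 4.1}
For $\phi=\phi_+-\theta h$, the function $Q[\phi]$ is constant almost everywhere in $U$.
\end{lemma}
\begin{proof}
By the case of equality in lemma \ref{lem 3.2}, for almost every $u$ with $\theta'(u)>0$,
\begin{align}
h(u,y)=\frac{\theta'}{2\alpha}\big(4R^2\alpha-|y-y_0(u)|^2\big)_+\quad\text{for a.e.\ }y.
\label{eqn 4.1}
\end{align}
The remaining values of $u$ contribute a null subset of $U$. Equality in \eqref{eqn 3.3} now gives
\begin{align*}
Q[\phi]=\alpha|\nabla h|^2+2\theta'h=4R^2(\theta')^2\quad\text{a.e.\ in }U.
\end{align*}
It remains to show that $\theta'$ is constant where it is positive.

Let $\zeta\in C_c^\infty(0,1)$. For small $|\epsilon|$, the function $G(s,h)=sh+\epsilon\zeta(s)h^2$ satisfies the assumptions of lemma \ref{lem 3.1}. The right side of \eqref{eqn 3.1} becomes
\begin{align*}
q_\epsilon=Q[\phi]+2\epsilon\big[(1-2\theta)\zeta(\theta)h|\nabla h|^2+\theta'\zeta'(\theta)h^2\big]-4\epsilon^2\zeta(\theta)^2h^2|\nabla h|^2.
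\end{align*}
We have $\int_U\sqrt{q_\epsilon}\leq\calA(D)=\int_U\sqrt{q_0}$. The coefficients of $\epsilon$ and $\epsilon^2$ are bounded by a constant times $Q[\phi]$, so we may differentiate under the integral at $\epsilon=0$. This gives
\begin{align*}
\int_U\frac{(1-2\theta)\zeta(\theta)h|\nabla h|^2+\theta'\zeta'(\theta)h^2}{\theta'}\,\ed y\,\ed u=0.
\end{align*}
By \eqref{eqn 4.1} and an integration by parts on each slice,
\begin{align*}
\int h|\nabla h|^2\,\ed y=\frac{(n-1)\theta'}{2\alpha}\int h^2\,\ed y,\qquad\int h^2\,\ed y=c(n,R)\,(\theta')^2\alpha^{\frac{n-1}2}.
\end{align*}
With $\tilde\zeta(s)=(s(1-s))^{(n-1)/2}\zeta(s)$, we conclude that
\begin{align*}
\int_a^b(\theta')^2\,\tilde\zeta'(\theta)\,\ed u=0\qquad\text{for all }\tilde\zeta\in C_c^\infty(0,1).
\end{align*}
So $\theta$ pushes the measure $(\theta')^2\,\ed u$ forward to a constant multiple $\kappa\,\ed s$ of the Lebesgue measure. As $\theta$ is monotone, it follows that $\int_{u_1}^{u_2}(\theta')^2\,\ed u=\kappa(\theta(u_2)-\theta(u_1))$ for all $u_1<u_2$. Thus $(\theta')^2=\kappa\theta'$ almost everywhere.
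\end{proof}

\begin{lemma}\label{lem 4.2}
The functional $A$ has a maximiser $g\in\calG$. For every $\xi\in\Sph^{n-1}$, it satisfies
\begin{align}
\sqrt{1-|\nabla g|^2}=\frac{\calA(D)}{|\Pi(D)|}\cdot\frac{1-\xi\cdot\nabla g}{\sqrt2}\quad\text{a.e.\ in }E,
\label{eqn 4.2}
\end{align}
where $\Pi$ is the projection determined by $\xi$.
\end{lemma}
\begin{proof}
Fix $\xi$. Write the graph $\Sigma$ of $\phi$ as the graph of some $g\in\calG$ over a set $B\subset E$. Since $|\Sigma|=\calA(D)$, the function $g$ is a maximiser, and the left side of \eqref{eqn 4.2} vanishes almost everywhere in $E\setminus B$. By lemma \ref{lem 4.1} we have $\sqrt{Q[\phi]}=\calA(D)/|U|$, so \eqref{eqn 2.2} gives \eqref{eqn 4.2} in $B$.

The map $x\mapsto\Pi(g^\delta(x),x)$ sends $E$ into $U$. It preserves $y$ and is monotone along each line parallel to $\xi$, so almost every point has at most one preimage. The area formula and the limit $\delta\to0$ give
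\begin{align*}
\int_E\frac{1-\xi\cdot\nabla g}{\sqrt2}\,\ed x\leq|U|=\int_B\frac{1-\xi\cdot\nabla g}{\sqrt2}\,\ed x.
\end{align*}
Hence the right side of \eqref{eqn 4.2} also vanishes almost everywhere in $E\setminus B$. Finally, $\nabla g$ does not depend on $\xi$ by lemma \ref{lem 2.1}.
\end{proof}

\subsection{Identification of extremal set}

\begin{proof}[{\bf Proof of the case of equality in theorem \ref{thm 1.2}}]
\ \par
\step{Step 1.} Applying \eqref{eqn 4.2} to two opposite directions shows that $|\nabla g|<1$ almost everywhere in $E$. The unit normal $N=(1,\nabla g)/\sqrt{1-|\nabla g|^2}$ then satisfies
\begin{align}
-\langle N,\partial_v\rangle=\frac{|\Pi(D)|}{\calA(D)}\quad\text{a.e.\ in }E
\label{eqn 4.3}
\end{align}
for every $\xi$. Null vectors span $\MM^{n,1}$, so $N$ agrees almost everywhere with a constant vector.

The number $|\Pi(D)|$ is the measure of the set of lines in the direction $\ell=\partial_v$ which meet $D$, taken with respect to the contraction of the volume form with $\ell$. It depends only on $D$ and $\ell$, and is homogeneous of degree one in $\ell$. By \eqref{eqn 4.3}, the constant vector $N$ is therefore independent of the rectangular coordinates. Choose them so that $N=\partial_t$. Then $\nabla g=0$ almost everywhere in $E$, and $|E|=\calA(D)=\omega_nR^n$.

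\step{Step 2.} Let $d(x)=\mathrm{dist}(x,\R^n\setminus E)$. Since $g_+=g_-$ on $\partial E$, we have $g_+-g_-\leq2d$ in $E$. The $s$-neighbourhood of $\{d>s\}$ lies in $E$, so the Brunn--Minkowski inequality gives $|\{d>s\}|\leq\omega_n(R-s)_+^n$. Hence
\begin{align*}
|D|\leq2\int_0^\infty|\{d>s\}|\,\ed s\leq\frac{2\omega_nR^{n+1}}{n+1}=|D|.
\end{align*}
It follows that $\max d=R$. The open set $E$ contains a ball of radius $R$ and has the same volume, so it is this ball. Then $g$ is constant on $\overline{E}$, say $g=0$, and $g_\pm=0$ on $\partial E$. Thus $-d\leq g_-<g_+\leq d$ in $E$. Equality of the volumes forces $g_\pm=\pm d$, and $D$ is a causal diamond.
\end{proof}

\section{Isoperimetric inequality for arbitrary edge}\label{sec 5}

Let $\HH^n$ be the unit hyperboloid. Writing the points of $I^+(o)$ as $e^sp$ with $p\in\HH^n$, we have $\tau=e^s$ and $\eta=e^{2s}(-\ed s^2+\eta|_{\HH^n})$. Achronal sets are graphs $s=w(p)$ of $1$-Lipschitz functions, and their area element is $e^{nw}\sqrt{1-|\nabla w|^2}$.

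If $\overline{D}\subset I^+(o)$, then, as in section \ref{sec 2}, $D=\{w_-<s<w_+\}$ for $1$-Lipschitz functions $w_\pm$ on $\HH^n$. The set $\Omega=\{w_-<w_+\}$ is bounded and open, and the edge $S$ is the graph of $w_-=w_+$ over $\partial\Omega$.

\begin{definition}\label{def 5.1}
With the Hausdorff measure of $\HH^n$, we put $P_o(S)=\int_{\partial\Omega}e^{(n-1)w_+}\,\ed\calH^{n-1}\in[0,\infty]$.
\end{definition}

On a smooth spacelike edge, the pullback of $\tau^2\eta|_{\HH^n}$ is $\eta|_S+\ed\tau^2$. So this definition agrees with \eqref{eqn 1.3}.

\subsection{Area of achronal graph over hyperbolic space}

We use Schmidt's isoperimetric inequality (see \cite{BZ88} section 10, and \cite{AFP00} proposition 3.62). It states that a bounded open set in $\HH^n$ with the volume of a ball of radius $\rho$ has a boundary of $\calH^{n-1}$-measure at least $n\omega_n\sinh^{n-1}\rho$. The reduction to hyperbolic isoperimetry also underlies \cite{Le23}. Our use of the distribution function follows \cite{T76}.

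\begin{proposition}\label{prop 5.2}
Let $\Omega\subset\HH^n$ be bounded and open, and let $w$ be $1$-Lipschitz on $\HH^n$. Put $P=\int_{\partial\Omega}e^{(n-1)w}\,\ed\calH^{n-1}$. Then
\begin{align*}
\int_\Omega e^{nw}\sqrt{1-|\nabla w|^2}\leq\omega_n\Big(\frac{P}{n\omega_n}\Big)^{\frac n{n-1}}.
\end{align*}
\end{proposition}
\begin{proof}
We may assume that $P<\infty$ and that $\nabla w\neq0$ almost everywhere. For the latter, replace $w$ by $(1-\epsilon)w+\epsilon\,\mathrm{dist}(p_0,\cdot)$ for a fixed point $p_0$. The critical sets of these functions are essentially disjoint, so all but countably many are null, and both sides converge as $\epsilon\to0$.

For $s<s_0=\sup_\Omega w$, let $\rho(s)>0$ be the radius of a ball with the volume of $\Omega\cap\{w>s\}$. Write $\Omega_s=\Omega\cap\{w=s\}$ and put
\begin{align*}
l(s)=\calH^{n-1}(\Omega_s),\qquad\mu(s)=\calH^{n-1}(\partial\Omega\cap\{w\geq s\}),\qquad j(s)=\int_{\Omega_s}\frac{\sqrt{1-|\nabla w|^2}}{|\nabla w|}.
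\end{align*}
By the coarea formula, $\rho$ is locally absolutely continuous and the integral to be estimated is $\int_{-\infty}^{s_0}e^{ns}j\,\ed s$. The coarea formula and Schmidt's inequality give, for almost every $s$,
\begin{align*}
\int_{\Omega_s}\frac1{|\nabla w|}=-n\omega_n\rho'\sinh^{n-1}\rho,\qquad l+\mu\geq n\omega_n\sinh^{n-1}\rho.
\end{align*}
Using $\sqrt{1-z^2}\leq\cosh\rho-z\sinh\rho$ for $z=|\nabla w|$, we obtain
\begin{align*}
j\leq-n\omega_n\sinh^{n-1}\rho\,(\rho'\cosh\rho+\sinh\rho)+\mu\sinh\rho.
\end{align*}
Introduce
\begin{align*}
r(s)=e^s\sinh\rho(s),\qquad q(s)=n\omega_nr^{n-1}+(n-1)\int_s^\infty e^{(n-1)s'}\mu(s')\,\ed s'.
\end{align*}
The last estimate then reads $0\leq e^{ns}j\leq-rq'/(n-1)$. In particular $q'\leq0$. Moreover $r\leq(q/n\omega_n)^{1/(n-1)}$, and $q\to P$ as $s\to-\infty$ because $\rho$ is bounded. Therefore
\begin{align*}
\int_{-\infty}^{s_0}e^{ns}j\,\ed s\leq\frac1{n-1}\int_0^P\Big(\frac q{n\omega_n}\Big)^{\frac1{n-1}}\ed q=\omega_n\Big(\frac P{n\omega_n}\Big)^{\frac n{n-1}}.
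\end{align*}
\end{proof}

\subsection{Proof of the isoperimetric inequality}

\begin{proof}[{\bf Proof of theorem \ref{thm 1.4}}]
An achronal subset of $D$ lies in the graph over $\Omega$ of a $1$-Lipschitz function $w$ with $w_-\leq w\leq w_+$ on $\overline\Omega$. Thus $w=w_+$ on $\partial\Omega$, and proposition \ref{prop 5.2} gives the second inequality in \eqref{eqn 1.4}. The first one is theorem \ref{thm 1.2}.

If the outer terms are equal, then $D$ is a causal diamond by theorem \ref{thm 1.2}. A diamond gives equality in \eqref{eqn 1.1}, and by \eqref{eqn 1.3} we have $P_o(S)=|S|$ exactly when $\tau$ is constant on $S$.
\end{proof}

\begin{proof}[{\bf Proof of corollary \ref{coro 1.3}}]
The set $D$ consists of the points $q\in I^+(o)$ with $J^-(q)\cap C_0\subset C_f$. It is nonempty and open, it differs from $\calD(C_f)$ by a null set, and it is a past set in $I^+(o)$. Let $q=e^sp\in D$ with $p=(\cosh\rho,\vartheta\sinh\rho)$. The point of $C_0$ with the direction $\vartheta$ and the radius $e^{s+\rho}/2$ lies in $J^-(q)$, so $e^{s+\rho}<2f(\vartheta)$.

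Hence $D$ is bounded and causally convex, and theorem \ref{thm 1.2} applies. Moreover $D=\{s<w_+\}$, where $w_+$ is $1$-Lipschitz and $e^{w_+}\sinh\rho\leq f(\vartheta)$. An achronal subset of $D$ lies in the graph of a $1$-Lipschitz function $w\leq w_+$. Apply proposition \ref{prop 5.2} to the ball of radius $\rho$ about $(1,0,\dots,0)$. There $P\leq\int_{\Sph^{n-1}}f^{n-1}$, and the limit $\rho\to\infty$ gives the second inequality.
\end{proof}

\subsection{Optimality of weight}

\begin{proposition}\label{prop 5.3}
Let $\Phi:[0,\infty)\to[0,\infty)$ be continuous. Suppose that \eqref{eqn 1.1} holds with $|S|$ replaced by $\int_S\Phi(|\nabla^S\tau|)$, for all $D$ as in theorem \ref{thm 1.4} with a smooth spacelike edge. Then $\Phi(z)\geq\sqrt{1+z^2}$ for all $z$.
\end{proposition}
\begin{proof}
Let $\Omega\subset\HH^n$ be a ball and $0\leq k<1$. Smoothed sawtooth functions of the latitude give smooth functions $w_i$ on $\partial\Omega$ such that $w_i\to0$ uniformly, $|\nabla w_i|\leq k$, and $|\nabla w_i|\to k$ in measure. For large $i$ we have $|w_i(p)-w_i(p')|<\mathrm{dist}(p,p')$ whenever $p\neq p'$. For nearby points this holds because $k<1$, and for the others because $w_i\to0$. Thus
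\begin{align*}
D_i=\{e^sp:p\in\Omega,\ |s-w_i(p')|<\mathrm{dist}(p,p')\text{ for all }p'\in\partial\Omega\}
\end{align*}
is causally convex, and its edge $S_i$ is the graph of $w_i$. The volumes $|D_i|$ converge to the volume of the diamond with the edge $\partial\Omega$. On $S_i$, the area element is $e^{(n-1)w_i}\sqrt{1-|\nabla w_i|^2}$ and $|\nabla^{S_i}\tau|=|\nabla w_i|/\sqrt{1-|\nabla w_i|^2}$. In the limit, the assumed inequality gives $\sqrt{1-k^2}\,\Phi(k/\sqrt{1-k^2})\geq1$.
\end{proof}

\section{Isoperimetric inequality for untrapped edge}\label{sec 6}

Let $\Sigma$ be the graph of a smooth function $g$ over the closure of a bounded smooth open set $E$, with $|\nabla g|<1$ and $|g(x)-g(x')|<|x-x'|$ for $x\neq x'$. The interior $D$ of $\calD(\Sigma)$ has full measure in $\calD(\Sigma)$. It is the set $\{x\in E,\ g_-<t<g_+\}$, where on $\overline E$
\begin{align}
g_+(x)=\min_{z\in\partial E}\big(g(z)+|x-z|\big),\qquad g_-(x)=\max_{z\in\partial E}\big(g(z)-|x-z|\big).
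\label{eqn 6.1}
\end{align}
By acausality, the segment from $x\in E$ to a minimising point $z$ meets $\partial E$ only at $z$. So every point of the graph of $g_+$ over $E$ is reached from $S$ by a null segment in the direction $\uL$. The same holds for $g_-$ and $-L$. Near $S$, the two graphs are the smooth null hypersurfaces generated by these vectors.

We keep the notation of section \ref{sec 2.3}. Every null line meeting $D$ crosses $\Sigma\setminus S$ exactly once, and $\Pi$ embeds $\Sigma$. Thus $U=\Pi(\Sigma\setminus S)$ has the smooth boundary $\Pi(S)$. We write $U_c=\{y:(c,y)\in U\}$.

\subsection{Superharmonicity of null chord function}

\begin{lemma}\label{lem 6.1}
If $S$ is untrapped, then $\phi_+(c,\cdot)$ is superharmonic and $\phi_-(c,\cdot)$ is subharmonic in $U_c$.
\end{lemma}
\begin{proof}
By time reversal it suffices to treat $\phi_+$. This function is lower semicontinuous, so it is enough to show that $\Delta\psi(y)\leq0$ whenever a smooth function $\psi$ touches $\phi_+(c,\cdot)$ from below at $y\in U_c$.

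The point $q=(c,\psi(y),y)$ lies on the graph of $g_+$ over $E$. Hence $k=q-z=\lambda\uL(z)$ for some $z\in S$ and $\lambda>0$. Since $\Pi(q)\in U$ and $\Pi(z)\in\partial U$, the vector $k$ is not parallel to $\partial_v$, so its $u$-component $k^u$ is positive.

Near $q$, the surface $Z=\{u=c,v=\psi\}$ lies in the closure of $I^-(D)$, which does not meet $I^+(S)$. The function $F(z',q')=\frac12\langle q'-z',q'-z'\rangle$ on $S\times Z$ therefore has a local minimum at $(z,q)$. In particular $T_qZ=\{X:X^u=0,\langle X,k\rangle=0\}$.

Let $e_i$ be an orthonormal basis of $T_zS$. The vectors $e_i'=e_i-(e_i^u/k^u)k$ form an orthonormal basis of $T_qZ$, and their $y$-components are orthonormal in $\R^{n-1}$. Move $z'$ along the geodesic of $S$ with the velocity $e_i$, and move $q'$ along the lift of a straight line in $y$ with the velocity $e_i'$. Sum the second derivatives of $F$ over $i$. Since $e_i'-e_i$ is null or zero, we obtain
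\begin{align*}
0\leq\langle k,\Delta\psi\,\partial_v-\vec H\rangle=-k^u\Delta\psi+\lambda\,\trchib,
\end{align*}
where $\vec H$ is the mean curvature vector of $S$. As $\trchib\leq0$, the lemma follows.
\end{proof}

\subsection{Proof of the isoperimetric inequality}

By Sard's theorem, we can choose $\xi$ to be a regular value of the two maps $S\to\Sph^{n-1}$ given by the directions of $L$ and $\uL$. Then $u|_S$ has finitely many critical points, and the functions
\begin{align*}
\sigma(c)=|S\cap\{u<c\}|,\qquad m(c)=|U_c|
\end{align*}
are continuous, and smooth away from the critical values. At a regular value $c$, the set $U_c$ is smooth. The two null hypersurfaces through $S$ are transversal to $\partial_v$ along $S\cap\{u=c\}$, so $\phi_\pm$ are smooth near $\partial U_c$ up to the boundary.

\begin{lemma}\label{lem 6.2}
If $S$ is untrapped, then at every regular value $c$,
\begin{align*}
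\sigma'(c)=\frac12\int_{\partial U_c}|\nabla h|,\qquad|m'(c)|\leq\sigma'(c).
\end{align*}
\end{lemma}
\begin{proof}
Let $\mathbf n$ be the outward unit normal of $\partial U_c$, and let $p_\pm=\nabla\phi_\pm$ there. The null normals of $S$ are $(1,\frac12|p_\pm|^2,p_\pm)$ in the coordinates $(u,v,y)$. They are distinct, so $p_+-p_-=-|\nabla h|\,\mathbf n\neq0$.

Let $T$ be the tangent vector of $S$ which is orthogonal to $S\cap\{u=c\}$ and has $T^u=1$. Its orthogonality to the null normals gives $T^v=p_\pm\cdot T^y-\frac12|p_\pm|^2$, hence $|T|=|T^y-p_\pm|$. Its orthogonality to $S\cap\{u=c\}$ says that $T^y-p_\pm$ are parallel to $\mathbf n$. Therefore
\begin{align*}
T^y=\tfrac12(p_++p_-),\qquad|T|=\tfrac12|\nabla h|.
\end{align*}
The section $S\cap\{u=c\}$ is isometric to $\partial U_c$, and $\partial U_c$ moves with the normal velocity $T^y\cdot\mathbf n$. By the coarea formula and the first variation of volume,
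\begin{align*}
\sigma'=\int_{\partial U_c}|T|=\frac12\int_{\partial U_c}(p_--p_+)\cdot\mathbf n,\qquad m'=\frac12\int_{\partial U_c}(p_-+p_+)\cdot\mathbf n.
\end{align*}
Lemma \ref{lem 6.1} gives $\int_{\partial U_c}p_-\cdot\mathbf n\geq0\geq\int_{\partial U_c}p_+\cdot\mathbf n$, which implies $|m'|\leq\sigma'$.
\end{proof}

\begin{proof}[{\bf Proof of inequality \eqref{eqn 1.5}}]
Since $m$ vanishes at $a$ and $b$, lemma \ref{lem 6.2} gives $m\leq\min\{\sigma,|S|-\sigma\}$. For a regular value $c$, let $\psi$ solve $-\Delta\psi=1$ in $U_c$ with $\psi=0$ on $\partial U_c$. Talenti's comparison theorem \cite{T76} bounds $\psi$ by the maximum of the solution on the ball of the same volume:
\begin{align*}
0\leq\psi\leq\frac1{2(n-1)}\Big(\frac{m(c)}{\omega_{n-1}}\Big)^{\frac2{n-1}}.
\end{align*}
By lemmas \ref{lem 6.1} and \ref{lem 6.2}, $-\Delta h$ is a nonnegative measure on $U_c$ with the total mass $2\sigma'(c)$. As $h$ vanishes on $\partial U_c$, Green's identity gives
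\begin{align*}
M(c)=\int_{U_c}\psi\,\ed(-\Delta h)\leq\frac1{n-1}\Big(\frac{\min\{\sigma,|S|-\sigma\}}{\omega_{n-1}}\Big)^{\frac2{n-1}}\sigma'(c).
\end{align*}
Integrating in $c$, we obtain
\begin{align*}
|D|\leq\frac2{n-1}\int_0^{|S|/2}\Big(\frac\sigma{\omega_{n-1}}\Big)^{\frac2{n-1}}\ed\sigma=\frac{2\omega_{n-1}}{n+1}\Big(\frac{|S|}{2\omega_{n-1}}\Big)^{\frac{n+1}{n-1}}.
\end{align*}
\end{proof}

\subsection{Failure of lightcone constant}

\begin{proof}[{\bf Proof of the second assertion of theorem \ref{thm 1.5}}]
Put $k=\lfloor n/2\rfloor$ and $l=n-k$, and write $x=(x',x'')\in\R^l\times\R^k$. Fix a smooth even convex function $\beta$ on $\R$ with $\beta(s)=|s|$ for $|s|\geq1$. Then $|s|\leq\beta(s)\leq\max\{|s|,1\}$ and $\beta(0)>0$. Put $\beta_\delta(z)=\delta\beta(|z|/\delta)$ and $\beta_0(z)=|z|$. For $0\leq\delta,\epsilon<\frac14$, define
\begin{align*}
E=\{\beta_\delta(x'')+\beta_\epsilon(x')<1\},\qquad g=\tfrac12\big(1+\beta_\delta(x'')-\beta_\epsilon(x')\big).
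\end{align*}
The function $g$ is $\frac1{\sqrt2}$-Lipschitz, and its graph over $E$ has the boundary
\begin{align*}
S_{\delta,\epsilon}=\{t=\beta_\delta(x'')=1-\beta_\epsilon(x')\}.
\end{align*}
Let $D_{\delta,\epsilon}$ be the domain given by \eqref{eqn 6.1}. Both $|S_{\delta,\epsilon}|$ and $|D_{\delta,\epsilon}|$ are continuous in $(\delta,\epsilon)$. Since $\beta_\delta$ and $\beta_\epsilon$ are $1$-Lipschitz,
\begin{align}
g_-\leq\beta_\delta(x''),\qquad g_+\geq1-\beta_\epsilon(x').
\label{eqn 6.2}
\end{align}

\step{Step 1.} For $\delta,\epsilon>0$ the surface $S=S_{\delta,\epsilon}$ is smooth, and we claim that it is untrapped. The vectors $n_+=(1,0,\nabla\beta_\delta)$ and $n_-=(1,-\nabla\beta_\epsilon,0)$ are future causal normals of $S$. Write $n_+=a_1L+a_2\uL$ and $n_-=b_1L+b_2\uL$, with nonnegative coefficients. Convexity gives $\mathrm{div}_Sn_+\geq0\geq\mathrm{div}_Sn_-$, that is,
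\begin{align*}
a_1\trchi+a_2\trchib\geq0\geq b_1\trchi+b_2\trchib.
\end{align*}
The sum $n_++n_-$ is parallel to $N$, and $\langle n_+-n_-,\nu\rangle>0$. So $a_1-a_2=b_2-b_1>0$, and hence $a_1b_2>a_2b_1$. Solving the two inequalities gives $\trchi\geq0\geq\trchib$.

By continuity, it now suffices to violate \eqref{eqn 1.1} with $\epsilon=0$.

\step{Step 2.} The surface $S_{\delta,0}$ lies in the null hypersurface $\{t=1-|x'|\}$. Therefore
\begin{align}
|S_{\delta,0}|=l\omega_l\int_{\{\beta_\delta<1\}}\big(1-\beta_\delta(x'')\big)^{l-1}\,\ed x''.
\label{eqn 6.3}
\end{align}
By \eqref{eqn 6.2}, $D_{0,0}$ contains $D_*=\{|x''|<t<1-|x'|\}$. In terms of Euler's Beta function,
\begin{align*}
|S_{0,0}|=kl\,\omega_k\omega_l\,\mathrm B(k,l),\qquad|D_*|=\omega_k\omega_l\,\mathrm B(k+1,l+1)=\frac{|S_{0,0}|}{n(n+1)}.
\end{align*}
For this pair, the left side of \eqref{eqn 1.1} divided by the right side is $\frac12\kappa^{-2/(n-1)}$, where $\kappa=|S_{0,0}|/(n\omega_n)$. The duplication formula gives
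\begin{align*}
\kappa=\frac{\Gamma(\frac{k+1}2)\Gamma(\frac{l+1}2)}{\sqrt\pi\,\Gamma(\frac{n+1}2)}\leq\frac{\Gamma(\frac{n+1}4)\Gamma(\frac{n+3}4)}{\sqrt\pi\,\Gamma(\frac{n+1}2)}=2^{-\frac{n-1}2}.
\end{align*}
For odd $n$ the middle relation is an identity. For even $n$ it is a strict inequality, by the strict logarithmic convexity of $\Gamma$. So \eqref{eqn 1.1} fails for even $n$. For $n=2$, the set $D_*$ is a tetrahedron with null faces, and $|D_*|=|S_{0,0}|^3/96$.

\step{Step 3.} Let $n$ be odd, so that $l\geq2$ and the pair $(D_*,S_{0,0})$ gives equality in \eqref{eqn 1.1}. By \eqref{eqn 6.3}, there is $c>0$ such that $|S_{\delta,0}|\leq|S_{0,0}|-c\,\delta^{k+1}$ for small $\delta$. We show that the volume decreases by at most $O(\delta^{k+2})$.

By \eqref{eqn 6.2}, the points of $D_*$ with $|x''|\geq\delta$ belong to $D_{\delta,0}$. Next let $|x''|<\delta$ and $|x'|\leq1-2\delta$, so that $x\in E$. Consider $z=(z',z'')\in\partial E$.
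\begin{enumerate}[label=\textit{\roman*}.]
\item If $|z''|\geq\delta$, then $g(z)-|x-z|=|z''|-|x-z|\leq|x''|$.
\item If $|z''|<\delta$, then $g(z)\leq\delta$ and $|z'|\geq1-\delta$, so $g(z)-|x-z|\leq0$.
\end{enumerate}
Hence $g_-(x)\leq|x''|$, and the points of $D_*$ over $x$ belong to $D_{\delta,0}$ as well. The rest of $D_*$ lies in $\{|x''|<\delta,\ 1-2\delta<|x'|<1,\ 0<t<2\delta\}$, whose volume is $O(\delta^{k+2})$. Therefore $D_{\delta,0}$ violates \eqref{eqn 1.1} for small $\delta>0$.
\end{proof}

\end{document}
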